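\documentclass[a4paper]{amsart}

\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\sR{\mathcal{R}}
\def\K{\mathcal{K}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\rank{\operatorname{rank}}
\def\sign{\operatorname{sign}}
\def\tsg{g^{t}_*}
\def\ssg{g^{s}_*}

\begin{document}

\title{Minimal genus and $L^2$-signatures without linking forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Cha's theorem which bounds the second Betti
  number of a topological null-bordism from below by von
  Neumann-Cheeger-Gromov $\rho$-invariants.  Its main step, the
  extension of a larger coefficient system over the null-bordism, was
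  originally proved with the noncommutative Blanchfield form.  We
  deduce it from the naturality of the universal coefficient sequence.
  We also prove the applications to the minimal genus of a homology
  class and to the slice genus of knots.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is a lower bound, due to Cha~\cite{Cha}, for
the genus of a locally flat surface in a given homology class of a
topological 4-manifold with boundary.  Manifolds, including surfaces,
are taken to be compact, connected and oriented, and $\beta_i$ denotes
the rational Betti number.

For closed 4-manifolds, the classical bounds of Rokhlin~\cite{Rok} and
Hsiang-Szczarba~\cite{HS} come from signatures of branched covers.
They say nothing about a class of square zero, and every class which
comes from the boundary has square zero.  Building on work of
Casson-Gordon~\cite{CG}, Gilmer~\cite{Gil} and
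Cochran-Orr-Teichner~\cite{COT}, Cha obtained bounds for such classes
from the $\rho$-invariants of the boundary.  Our purpose is to give a
simpler proof of his theorem.  The three statements in this
introduction are his, and are numbered as in the 2006 preprint
of~\cite{Cha}.

\subsection*{The second Betti number of a null-bordism}

Let $\Gamma$ be a poly-torsion-free-abelian (PTFA) group, that is, a
group with a normal series $\Gamma=G_0\supset\dots\supset G_k=1$ whose
successive quotients are torsion-free abelian.  Then $\Z\Gamma$ is an
Ore domain \cite[Section~2]{COT}; let $\K$ be its skew field of
quotients.  Fix a principal ideal domain $\sR$, not necessarily
commutative, with $\Z\Gamma\subset\sR\subset\K$.  As usual $\sR$ is
understood to be preserved by the involution induced by
$\gamma\mapsto\gamma^{-1}$.  (This is implicit in~\cite{Cha}, where it
is needed to define the Blanchfield form.  The theorem is false
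without it; see Remark~\ref{remark:involution}.)  Right multiplication
by $\Gamma$ on $\K/\sR$ defines a group $(\K/\sR)\rtimes\Gamma$.

\begin{theorem}
  \label{theorem:main}
  Let $W$ be a topological 4-manifold bounded by a closed
  3-manifold~$M$, and let $\phi\colon\pi_1(M)\to\Gamma$ be a
  homomorphism which extends over $\pi_1(W)$.
  \begin{enumerate}
  \item The von Neumann-Cheeger-Gromov invariant satisfies
    $|\rho(M,\phi)|\le 2\beta_2(W)$.
  \item Suppose that $H_1(M;\sR)$ is a torsion module which cannot be
    generated by $\beta_2(W)$ elements.  Then
    $\Hom(H_1(M;\sR),\K/\sR)$ has a nonzero submodule $P$ such that,
    for every $h\in P$, the lift
    $\phi_h\colon\pi_1(M)\to(\K/\sR)\rtimes\Gamma$ of $\phi$
    associated with $h$ extends over $\pi_1(W)$.
  \end{enumerate}
\end{theorem}

We prove (1) in Section~\ref{section:ranks} and (2) in
Section~\ref{section:lifts}.  For (1) a short route is already known.
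It rests on a lemma of Strebel~\cite{Str}, which Cochran and
Harvey~\cite[Section~2]{CH} turned into an inequality of Betti
numbers; see also \cite[Theorem~3.11]{Cha2} and \cite[Section~3]{KK}.
We follow that route and include the proof of Strebel's lemma.

The simplification is in (2).  In~\cite{Cha} the elements of $P$ are
constructed on $M$ from the Blanchfield form, and are then shown to
extend.  This takes the nonsingularity and symmetry of that form
over~$\sR$, a chain level comparison of Bockstein and boundary maps, a
formula for the form in terms of~$W$, a division into cases according
to the torsion of $H_2(W,M;\sR)$, and a lemma on orthogonal
complements.  We use none of these.  We take the elements of $P$
from~$W$, so that they extend automatically, and then all that has to
be shown is that the map
\[
j\colon H_1(M;\sR)\to H_1(W;\sR)
\]
induced by inclusion is nonzero.  The point is that the assumption
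$j=0$ can be used twice.  It makes the restriction
$H^2(W;\sR)\to H^2(M;\sR)$ surjective, and it makes the same map
vanish on the $\Ext$ term of the universal coefficient sequence.  What
remains of $H^2(W;\sR)$ is free of rank at most $\beta_2(W)$.

The model for this argument is the familiar case $\Gamma=\Z$,
$H_1(W;\sR)=0$, in which the intersection form of $W$ presents the
Alexander module of~$M$; see for instance Borodzik-Friedl~\cite{BF}.
The idea of bounding the genus by counting generators is found in
Gilmer's paper~\cite{Gil}.  The closest later work known to us is that
of Cha-Miller-Powell~\cite{CMP} and Miller-Powell~\cite{MP}, where
generators of twisted homology modules are counted over commutative
principal ideal domains.

Theorem~\ref{theorem:main} is applied to surfaces as follows.  Suppose
that $M=\partial W$, that $H_1(W)=0$, and that $\sigma\in H_2(W)$
comes from $H_2(M)$.  Intersection with $\sigma$ defines a
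homomorphism $\phi_\sigma\colon\pi_1(M)\to\Z$, which is recalled in
Section~\ref{section:surfaces}.

\begin{proposition}
  \label{proposition:surgery}
  Suppose that $\phi_\sigma$ is nontrivial and that $\sigma$ is
  represented by a locally flat surface of genus~$g$.  Then
  $\phi_\sigma$ extends over a topological 4-manifold $V$ with
  $\partial V=M$ and $\beta_2(V)=\beta_2(W)+2g-1$.
\end{proposition}

\subsection*{The slice genus}

For a knot $K$ in $S^3$, let $\tsg(K)$ and $\ssg(K)$ be the least
genera of a locally flat surface and of a smooth surface in $D^4$
bounded by~$K$.  Lower bounds for $\tsg$ come from the Seifert form
and from Casson-Gordon invariants~\cite{Gil}.  Lower bounds for $\ssg$
come also from the invariants $\tau$ of Ozsv\'ath-Szab\'o~\cite{OS}
and $s$ of Rasmussen~\cite{Ras}.  The $\rho$-invariants can determine
the slice genus when all of these vanish.

\begin{theorem}
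  \label{theorem:knots}
  For each $g\ge1$, infinitely many knots $K$ satisfy all of the
  following:
  \begin{enumerate}
  \item $\tsg(K)=\ssg(K)=g$.
  \item $K$ shares a Seifert matrix with a slice knot.
  \item The Casson-Gordon invariants of $K$ vanish.
  \item $\tau(K)=s(K)=0$.
  \end{enumerate}
\end{theorem}

The proof is in Section~\ref{section:knots}.  The knots and the plan
of the proof are those of~\cite{Cha}.  We obtain the upper bound
in~(1) by cutting a band and reattaching it, in place of ambient
surgery along a slice link.  No result of~\cite{Cha} is assumed in any
of the proofs.

\section{Ranks of matrices and $L^2$-signatures}
\label{section:ranks}

This section contains the proof of Theorem~\ref{theorem:main}~(1).
For a space $X$ with a homomorphism $\pi_1(X)\to\Gamma$, we regard the
chains of the associated $\Gamma$-cover as a complex $C_*(X;\Z\Gamma)$
of free right $\Z\Gamma$-modules.  Tensoring with $\sR$ or $\K$ gives
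homology with those coefficients.  We fix an extension of $\phi$ over
$\pi_1(W)$.

\subsection*{Comparison of Betti numbers}

Write $\epsilon$ for the augmentation of a group ring, applied
entrywise to matrices.

\begin{lemma}[Strebel]
  \label{lemma:rank}
  Every matrix $A$ over $\Z\Gamma$ satisfies
  $\rank_\K A\ge\rank_\Q\epsilon(A)$.
\end{lemma}

\begin{proof}
  After deleting columns we may assume that $A$ is an $n\times m$
  matrix and that $\epsilon(A)$ has independent columns.  Left
  multiplication by $A$ defines maps
  \[
  f_i\colon\Z[\Gamma/G_i]^m\to\Z[\Gamma/G_i]^n,\qquad 0\le i\le k,
  \]
  and $f_0=\epsilon(A)$ is injective.  The group $G_i/G_{i+1}$ acts
  freely on the right of $\Gamma/G_{i+1}$, with orbit set
  $\Gamma/G_i$.  So $f_{i+1}$ is a map of free modules over the
  commutative domain $\Z[G_i/G_{i+1}]$, and the augmentation of its
  (possibly infinite) matrix is the matrix of~$f_i$.  If $f_i$ is
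  injective, then any finite set of columns of $f_{i+1}$ has a maximal
  minor with nonzero augmentation.  That minor is nonzero, so
  $f_{i+1}$ is injective.  By induction $f_k=A$ is injective on
  $(\Z\Gamma)^m$.  Clearing denominators, it is injective on~$\K^m$.
\end{proof}

\begin{proposition}[Cochran-Harvey]
  \label{proposition:betti}
  $\dim_\K H_2(W;\K)\le\beta_2(W)$.
\end{proposition}

\begin{proof}
  A compact topological manifold is homotopy equivalent to a finite
  CW-complex~\cite{West}.  Choose one for~$W$, with $c$ cells of
  dimension two and boundary matrices $\partial_i$ over $\Z\Gamma$.
  By Lemma~\ref{lemma:rank},
  \begin{align*}
    \dim_\K H_2(W;\K)&=c-\rank_\K\partial_2-\rank_\K\partial_3\\
    &\le c-\rank_\Q\epsilon(\partial_2)-\rank_\Q\epsilon(\partial_3)
    =\beta_2(W).\qedhere
  \end{align*}
\end{proof}

\subsection*{The signature defect}

We use the standard description of the $\rho$-invariant as a signature
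defect (\cite[Section~5]{COT}, \cite{CW}, \cite{LS}):
\[
\rho(M,\phi)=\sign^{(2)}(W)-\sign(W).
\]
Here $\sign^{(2)}(W)$ is computed from the intersection form on
$H_2(W;\K)$, a hermitian matrix over $\K$ of size
$b=\dim_\K H_2(W;\K)$.  The skew field $\K$ embeds in the algebra of
operators affiliated to the von Neumann algebra of~$\Gamma$.  The
matrix therefore has positive and negative spectral projections
$p_\pm$, which are $b\times b$ matrices over the von Neumann algebra,
and $\sign^{(2)}(W)=\operatorname{tr}_\Gamma p_+
-\operatorname{tr}_\Gamma p_-$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}~(1)]
  Both traces lie in $[0,b]$, and $b\le\beta_2(W)$ by
  Proposition~\ref{proposition:betti}.  So $\sign^{(2)}(W)$, like
  $\sign(W)$, has absolute value at most $\beta_2(W)$.
\end{proof}

\section{Extending lifts over a null-bordism}
\label{section:lifts}

This section contains the proof of Theorem~\ref{theorem:main}~(2).  We
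write $H^*(X;\sR)$ for the cohomology of $\Hom_\sR(C_*(X;\sR),\sR)$,
made into a right module by the involution.  Recall that over a
principal ideal domain, commutative or not, submodules of free modules
are free, and a finitely generated module is the direct sum of a free
module and a torsion module~\cite{Cohn}.  The first fact gives the
universal coefficient theorem.  The second, with the flatness of $\K$
over~$\sR$, shows that $\Hom(H_2(W;\sR),\sR)$ is free of rank
$\dim_\K H_2(W;\K)$.

\begin{theorem}
  \label{theorem:survival}
  If $j\colon H_1(M;\sR)\to H_1(W;\sR)$ is zero, then $H_1(M;\sR)$ can
  be generated by $\beta_2(W)$ elements.
\end{theorem}

\begin{proof}
  All coefficients are in~$\sR$.  Since $j=0$, the boundary map
  $H_2(W,M)\to H_1(M)$ is surjective.  Poincar\'e-Lefschetz duality
  identifies it, up to sign, with the restriction
  $r\colon H^2(W)\to H^2(M)$.  The universal coefficient theorem gives
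  a commutative diagram whose rows are short exact sequences:
  \[
  \begin{CD}
    \Ext^1(H_1(W),\sR) @>>> H^2(W) @>>> \Hom(H_2(W),\sR)\\
    @V{j^*}VV @VV{r}V @VVV\\
    \Ext^1(H_1(M),\sR) @>>> H^2(M) @>>> \Hom(H_2(M),\sR).
  \end{CD}
  \]
  Again since $j=0$, the left vertical map is zero.  So the surjection
  $r$ factors through $\Hom(H_2(W),\sR)$, which is free of rank at
  most $\beta_2(W)$ by Proposition~\ref{proposition:betti}.  Hence
  $H^2(M)\cong H_1(M)$ is generated by $\beta_2(W)$ elements.
\end{proof}

We next recall the definition of $\phi_h$ \cite[Section~3]{COT}.  The
right $\sR$-module $\K/\sR$ is divisible, and hence injective by
Baer's criterion.  So for $X=M$ or $W$, evaluation gives a natural
isomorphism
\begin{equation}
  \label{equation:characters}
  H^1(X;\K/\sR)\cong\Hom(H_1(X;\sR),\K/\sR).
\end{equation}
The left side is the group of crossed homomorphisms
$c\colon\pi_1(X)\to\K/\sR$ modulo principal ones.  By the assignment
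$c\mapsto(c,\phi)$, it classifies the lifts of $\phi$ to
$(\K/\sR)\rtimes\Gamma$ up to conjugation by $\K/\sR$
\cite[Section~IV.2]{Bro}.  The lift $\phi_h$ is any one corresponding
to $h$ under~\eqref{equation:characters}; conjugation does not affect
whether it extends.  On $\Ker\phi$ it is the composite of the Hurewicz
map $\Ker\phi\to H_1(X;\sR)$ with~$h$.

\begin{proof}[Proof of Theorem~\ref{theorem:main}~(2)]
  Let
  \[
  P=\{\,h'\circ j\mid h'\in\Hom(H_1(W;\sR),\K/\sR)\,\}.
  \]
  This is a submodule of the left $\sR$-module
  $\Hom(H_1(M;\sR),\K/\sR)$.  If $h=h'\circ j$, then a conjugate of
  $\phi_{h'}$ extends $\phi_h$ over $\pi_1(W)$, by the naturality
  of~\eqref{equation:characters}.

  It remains to see that $P\ne0$.  By Theorem~\ref{theorem:survival}
  the image of $j$ contains an element $x\ne0$.  As $x$ is torsion,
  its annihilator is $a\sR$ for a nonzero nonunit~$a$.  Thus
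  $x\mapsto a^{-1}$ defines a nonzero homomorphism $x\sR\to\K/\sR$.
  By injectivity it extends to a homomorphism $h'$ on $H_1(W;\sR)$,
  and $h'\circ j\ne0$.
\end{proof}

\begin{remark}
  \label{remark:involution}
  To see that $\sR$ must be preserved by the involution, let $W$ be
  the exterior of a ribbon disk for the stevedore knot, let $\phi$ be
  the abelianization, and put $\Lambda=\Q[t^{\pm1}]$.  Then
  $\beta_2(W)=0$, the module $H_1(M;\Lambda)$ is
  $\Lambda/(t-2)\oplus\Lambda/(2t-1)$, and $H_1(W;\Lambda)$ is
  isomorphic to one of the two summands.  Let $\sR$ be the
  localization of $\Lambda$ at the prime ideal belonging to the other
  summand.  Then $H_1(M;\sR)$ is a nonzero torsion module and
  $H_1(W;\sR)=0$.  By~\eqref{equation:characters}, no $\phi_h$ with
  $h\ne0$ extends.
\end{remark}

\section{From a locally flat surface to a null-bordism}
\label{section:surfaces}

In this section we prove Proposition~\ref{proposition:surgery}, using
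the surgery of~\cite{Cha}.  Coefficients are integral.  Since
$H_1(W)=0$, the group $H_1(M)$ is the quotient of $H_2(W,M)$ by the
image of $H_2(W)$.  Intersection with $\sigma$ vanishes on that image,
because $\sigma$ comes from the boundary.  So
$\phi_\sigma(\partial x)=\sigma\cdot x$, for $x\in H_2(W,M)$, defines a
class $\phi_\sigma\in H^1(M)=\Hom(\pi_1(M),\Z)$.

\begin{proof}[Proof of Proposition~\ref{proposition:surgery}]
  The surface $\Sigma$ has a normal bundle \cite[Section~9.3]{FQ},
  which is trivial since $\sigma\cdot\sigma=0$.  Let $N$ be the
  complement of an open tubular neighborhood of~$\Sigma$.  The image
  of the Thom class under $H^2(W,N)\to H^2(W)$ is dual to the image of
  $\sigma$ in $H_2(W,M)$, so it is zero.  Hence there is a class
  $u\in H^1(N)$ with $u(\partial x)=\sigma\cdot x$ for all
  $x\in H_2(W,N)$.  It restricts to $\phi_\sigma$ on~$M$ and takes the
  value $\pm1$ on a meridian $\mu$ of~$\Sigma$.  After changing the
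  framing by an element of $[\Sigma,S^1]=H^1(\Sigma)$, we may assume
  that $u$ vanishes on
  $\Sigma\times\{1\}\subset\Sigma\times S^1\subset\partial N$.  Then
  $u$, and with it $\phi_\sigma$, extends over
  \[
  V=N\cup_{\Sigma\times S^1}(H\times S^1),
  \]
  where $H$ is a handlebody with boundary~$\Sigma$.

  Since $H_1(W)=0$, the meridian generates $H_1(N)$.  Since
  $H_1(\Sigma)\to H_1(H)$ is onto, it also generates $H_1(V)$, and $u$
  shows that $H_1(V)\cong\Z$.  As $\phi_\sigma$ is nontrivial,
  $H_1(M;\Q)\to H_1(V;\Q)$ is onto, so $\beta_3(V)=\beta_1(V,M)=0$.
  Likewise $\beta_3(W)=0$.  Comparing Euler characteristics, we get
  \[
  \beta_2(V)=\chi(V)=\chi(W)-\chi(\Sigma)=\beta_2(W)+2g-1.\qedhere
  \]
\end{proof}

\section{Knots of prescribed slice genus}
\label{section:knots}

We now prove Theorem~\ref{theorem:knots}.  Let $M_K$ be the
zero-surgery manifold of a knot~$K$.  Put $\Lambda=\Q[t^{\pm1}]$, and
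let $A_K=H_1(M_K;\Lambda)$ be the Alexander module.

Suppose that $K$ bounds a locally flat surface of genus $k$ in~$D^4$.
Attach a zero-framed 2-handle to $D^4$ along~$K$, and close the
surface up with its core.  The resulting 4-manifold has $H_1=0$ and
$H_2\cong\Z$.  The closed surface represents a generator~$\sigma$,
which is also represented by a capped-off Seifert surface in~$M_K$.
The cocore meets the closed surface once, so $\phi_\sigma$ is the
abelianization.  By Proposition~\ref{proposition:surgery},
\begin{equation}
  \label{equation:bordism}
  \text{$\pi_1(M_K)\to\Z$ extends over some $V$ with
    $\partial V=M_K$ and $\beta_2(V)=2k$.}
\end{equation}

We need two standard facts on $\rho$-invariants.  Let $\rho_0(J)$ be
the average over the unit circle of the Levine-Tristram signature of a
knot~$J$.  It is additive under connected sum, changes sign under
mirror image, and is $\pm4/3$ for a trefoil.

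\begin{enumerate}
\item[(R1)] For each closed 3-manifold $Y$ there is a constant $C$
  such that $|\rho(Y,\psi)|\le C$ for every homomorphism $\psi$ on
  $\pi_1(Y)$ \cite{ChG}.
\item[(R2)] Let $\{\eta_i\}$ be a trivial link, each component of
  which has linking number zero with a knot~$K_0$.  Let $K$ be the
  satellite knot obtained by tying the strands of $K_0$ through
  $\eta_i$ into a knot~$J_i$, without twisting.  For each homomorphism
  $\psi$ from $\pi_1(M_K)$ to a metabelian PTFA group, there is a
  homomorphism $\psi_0$ on $\pi_1(M_{K_0})$ with
  \[
  \rho(M_K,\psi)=\rho(M_{K_0},\psi_0)+\sum_i e_i\,\rho_0(J_i).
  \]
  Here $e_i=0$ if $\psi$ kills the preferred longitude of~$\eta_i$,
  and $e_i=1$ otherwise (\cite[Proposition~3.2]{COT2},
  \cite[Lemma~2.3]{CHL}).
\end{enumerate}

\subsection*{The examples}

Let $n=6p$, where $p\ge5$ is prime.  The cyclotomic polynomial
$\Phi_n$ is symmetric, and $\Phi_m(1)=1$ whenever $m$ has two distinct
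prime factors.  So $\Phi_n$ is the Alexander polynomial of a
knot~$S$ \cite{Sei}, and $A_S\cong\Lambda/(\Phi_n)$ is a simple module.
Present a Seifert surface $F$ of $S$ as a disk with bands.  The small
circles linking the bands generate $A_S$, so one of them, say~$\eta$,
generates it alone.

Let $L_m$ be obtained from $S$ by tying the band through $\eta$ into
the connected sum of $m$ right-handed trefoils, without twisting.  The
knotted copy of $F$ is a Seifert surface for $L_m$ with the same
Seifert matrix as~$F$.  In particular the knots $L_m$ have bounded
genus.  Since $|\tau|\le\ssg$ and $|s|\le2\ssg$ \cite{OS,Ras}, the pair
$(\tau(L_m),s(L_m))$ is constant on an infinite set $I$ of values
of~$m$.

Write $-J$ for the reversed mirror image of~$J$.  Let $K_0$ be the
connected sum of $g$ copies of $S\mathbin{\#}-S$, and let $C$ be the
constant in (R1) for $M_{K_0}$.  Choose $a,b\in I$ with
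\[
a\ge C+4g,\qquad b\ge(g+1)a,
\]
and let $K$ be the connected sum of $g$ copies of
$L_a\mathbin{\#}-L_b$.

\begin{proof}[Proof of Theorem~\ref{theorem:knots}]
  The knot $K$ has the Seifert matrix of the slice knot~$K_0$, which
  proves~(2).  Its Alexander polynomial is $\Phi_n^{2g}$, so different
  primes $p$ give different knots.  Property (4) holds because $\tau$
  and $s$ are concordance homomorphisms and $a,b\in I$.

  For (3) we use an observation of Livingston~\cite{Liv}.  If $q$ is a
  prime power, the first homology of the $q$-fold branched cover of
  $K$ has order $\prod_\zeta|1-\zeta^q|^{2g}$, where $\zeta$ runs over
  the primitive $n$th roots of unity.  The order $m$ of $\zeta^q$ has
  at least two distinct prime factors, so the product is a power of
  $\Phi_m(1)=1$.  Thus $K$ is algebraically slice and these covers
  have no nontrivial characters, which gives~(3).

  We turn to (1).  Cutting the knotted band is a saddle move from
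  $L_m$ to a two-component link which does not depend on~$m$.  Hence
  two saddle moves give a smooth cobordism of genus one from $L_a$
  to~$L_b$.  So $\ssg(L_a\mathbin{\#}-L_b)\le1$, and
  $\tsg(K)\le\ssg(K)\le g$.

  Suppose that $\tsg(K)=k<g$, and take $V$ as
  in~\eqref{equation:bordism}.  The module
  $A_K\cong(\Lambda/(\Phi_n))^{2g}$ is generated by the $2g$ copies
  $\eta_i$ of~$\eta$, and it cannot be generated by $2k$ elements.  By
  Theorem~\ref{theorem:main}~(2), with $\Gamma=\Z$ and $\sR=\Lambda$,
  there is a nonzero $h\colon A_K\to\Q(t)/\Lambda$ such that $\phi_h$
  extends over $\pi_1(V)$.  The group $(\Q(t)/\Lambda)\rtimes\Z$ is
  metabelian and PTFA, so Theorem~\ref{theorem:main}~(1) gives
  $|\rho(M_K,\phi_h)|\le4k$.  Since $h\ne0$, the lift $\phi_h$ is
  nontrivial on some~$\eta_i$.  By (R1) and (R2),
  \[
  \tfrac43\,|xa-yb|\le C+4k<a
  \]
  for some integers $0\le x,y\le g$ which are not both zero.  But
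  $|xa-yb|\ge a$: this is clear if $y=0$, and otherwise
  $yb-xa\ge b-ga\ge a$.  This contradiction proves~(1).
\end{proof}

\begin{remark}
  The proof also gives the two refinements noted in~\cite{Cha}.  The
  lower bound holds for surfaces in any homology 4-ball, since
  \eqref{equation:bordism} uses only the homology of~$D^4$.  In (4),
  one may replace $\tau$ and $s$ by any finitely many integer-valued
  homomorphisms on the smooth concordance group which are bounded on
  knots of bounded slice genus, since only this was used to find~$I$.
\end{remark}

\begin{thebibliography}{COT04}

\bibitem[BF15]{BF}
M. Borodzik and S. Friedl, \emph{The unknotting number and classical
invariants, I}, Algebr. Geom. Topol. \textbf{15} (2015), 85--135.

\bibitem[Bro82]{Bro}
K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in
Mathematics, vol.~87, Springer, 1982.

\bibitem[CG86]{CG}
A. Casson and C. Gordon, \emph{Cobordism of classical knots}, \`A la
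recherche de la topologie perdue, Birkh\"auser, 1986, pp.~181--199.

\bibitem[Cha08]{Cha}
J. C. Cha, \emph{Topological minimal genus and $L^2$-signatures},
Algebr. Geom. Topol. \textbf{8} (2008), 885--909; arXiv:math/0609411.

\bibitem[Cha14]{Cha2}
J. C. Cha, \emph{Amenable $L^2$-theoretic methods and obstructions to
knot concordance}, Int. Math. Res. Not. (2014), 4768--4803.

\bibitem[CMP21]{CMP}
J. C. Cha, A. N. Miller, and M. Powell, \emph{Two-solvable and
two-bipolar knots with large four-genera}, Math. Res. Lett.
\textbf{28} (2021), 331--382.

\bibitem[CW03]{CW}
S. Chang and S. Weinberger, \emph{On invariants of Hirzebruch and
Cheeger-Gromov}, Geom. Topol. \textbf{7} (2003), 311--319.

\bibitem[ChG85]{ChG}
J. Cheeger and M. Gromov, \emph{Bounds on the von Neumann dimension of
$L^2$-cohomology and the Gauss-Bonnet theorem for open manifolds},
J. Differential Geom. \textbf{21} (1985), 1--34.

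\bibitem[CH08]{CH}
T. D. Cochran and S. Harvey, \emph{Homology and derived series of
groups II: Dwyer's theorem}, Geom. Topol. \textbf{12} (2008),
199--232.

\bibitem[CHL09]{CHL}
T. D. Cochran, S. Harvey, and C. Leidy, \emph{Knot concordance and
higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009),
1419--1482.

\bibitem[COT03]{COT}
T. D. Cochran, K. E. Orr, and P. Teichner, \emph{Knot concordance,
Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157}
(2003), 433--519.

\bibitem[COT04]{COT2}
T. D. Cochran, K. E. Orr, and P. Teichner, \emph{Structure in the
classical knot concordance group}, Comment. Math. Helv. \textbf{79}
(2004), 105--123.

\bibitem[Coh71]{Cohn}
P. M. Cohn, \emph{Free rings and their relations}, Academic Press,
1971.

\bibitem[FQ90]{FQ}
M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton
University Press, 1990.

\bibitem[Gil82]{Gil}
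P. M. Gilmer, \emph{On the slice genus of knots}, Invent. Math.
\textbf{66} (1982), 191--197.

\bibitem[HS71]{HS}
W. C. Hsiang and R. H. Szczarba, \emph{On embedding surfaces in
four-manifolds}, Proc. Sympos. Pure Math. \textbf{22} (1971), 97--103.

\bibitem[KK26]{KK}
S.-G. Kim and T. Kim, \emph{Doubly slicing knots and embedding
3-manifolds in 4-manifolds}, arXiv:2602.04334.

\bibitem[Liv02]{Liv}
C. Livingston, \emph{Seifert forms and concordance}, Geom. Topol.
\textbf{6} (2002), 403--408.

\bibitem[LS03]{LS}
W. L\"uck and T. Schick, \emph{Various $L^2$-signatures and a
topological $L^2$-signature theorem}, High-dimensional manifold
topology, World Scientific, 2003, pp.~362--399.

\bibitem[MP23]{MP}
A. N. Miller and M. Powell, \emph{Strongly invertible knots,
equivariant slice genera, and an equivariant algebraic concordance
group}, J. Lond. Math. Soc. \textbf{107} (2023), 2025--2053.

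\bibitem[OS03]{OS}
P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the
four-ball genus}, Geom. Topol. \textbf{7} (2003), 615--639.

\bibitem[Ras10]{Ras}
J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent.
Math. \textbf{182} (2010), 419--447.

\bibitem[Rok71]{Rok}
V. A. Rokhlin, \emph{Two-dimensional submanifolds of four-dimensional
manifolds}, Funct. Anal. Appl. \textbf{5} (1971), 39--48.

\bibitem[Sei35]{Sei}
H. Seifert, \emph{\"Uber das Geschlecht von Knoten}, Math. Ann.
\textbf{110} (1935), 571--592.

\bibitem[Str74]{Str}
R. Strebel, \emph{Homological methods applied to the derived series of
groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\bibitem[Wes77]{West}
J. E. West, \emph{Mapping Hilbert cube manifolds to ANR's: a solution
of a conjecture of Borsuk}, Ann. of Math. \textbf{106} (1977), 1--18.

\end{thebibliography}

\end{document}
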